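\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\E{\mathcal E}
\def\P{\mathcal P}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\newcommand{\dd}{\,\mathrm{d}}

\allowdisplaybreaks

\title[Exceptional particle numbers]{Exceptional particle numbers for nonlocal interaction energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the sets of integers $n$ for which an $n$-particle interaction energy can fail to have a minimizer. For every unstable, lower semicontinuous, locally integrable kernel that is bounded from below, the reciprocals of these integers have a finite sum. Conversely, in every dimension, each set with this property arises from a radial kernel, up to finitely many elements. We also give mild conditions under which minimizers exist for all large $n$ and have uniformly bounded diameter.
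\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper is about the ground states of the $n$-particle energy
\[
\E_n(x_1,\ldots,x_n)=\frac1{n^2}\sum_{1\leq i\neq j\leq n}g(x_i-x_j)\,,
\]
where $g\colon\R^N\to\R\cup\{+\infty\}$ is an even kernel. As for Riesz kernels, the value $g(0)=+\infty$ is allowed. The corresponding energy of a probability measure $\mu\in\P(\R^N)$ is
\[
\E(\mu)=\iint g(x-y)\dd\mu(x)\dd\mu(y)\,.
\]
If $g$ is not attractive at large distances, a few particles may escape to infinity along a minimizing sequence for $\E_n$, and the continuum energy does not detect this. We study the \emph{exceptional set}
\[
S(g)=\big\{n\in\N\colon \E_n\text{ has no minimizer}\big\}\,.
\]

Minimizers of $\E$ exist under very general conditions, the essential one being instability: some measure must have energy below the value of $g$ at infinity (see~\cite{CCP,SST}). The discrete problem is reviewed in~\cite{CR}. Carrillo, Chipot and Huang~\cite{CCH} proved existence and a diameter bound independent of $n$ for some power-law kernels. Ca\~nizo and Patacchini~\cite{CP} did so for a class of unstable kernels which are increasing at large distances and less singular than $|x|^{2-N}$, and they expected the same to hold for stronger integrable singularities. The most general existence result that we know of is due to Carazzato, Pratelli and Topaloglu~\cite{CPT}. We keep the numbering of their hypotheses, and split the third one in two:
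\begin{enumerate}[leftmargin=4em,itemsep=4pt]
\item[(H1)] $g$ is lower semicontinuous, locally integrable, and $\inf g>-\infty$;
\item[(H2)] $g_\infty:=\liminf_{|x|\to\infty}g(x)\geq0$;
\item[(H3a)] $g$ is finite and continuous in $\R^N\setminus\{0\}$;
\item[(H3b)] for some $\bar r>0$, one has $g(y)\leq g(x)$ whenever $0<|x|\leq|y|<\bar r$;
\item[(H4)] $m:=\inf\{\E(\mu)\colon\mu\in\P(\R^N)\}<0$.
\end{enumerate}
They prove that $S(g)$ is finite if all of these hold~\cite[Theorem~10]{CPT}. Without (H3a) and (H3b), and for kernels vanishing at infinity, they show that the complement of $S(g)$ is infinite~\cite[Proposition~8]{CPT}. Since (H1), (H2) and (H4) are all that the continuum problem requires, it is natural to ask whether they already make $S(g)$ finite and, if not, how large $S(g)$ can be. We answer both questions, and prove the following.

\begin{itemize}[itemsep=4pt]
\item Under (H1), (H2) and (H4) alone,
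\[
\sum_{n\in S(g)}\frac1{n-1}\leq\log\frac{\inf g}{m}\,.
\]
In particular, $\E_n$ has a minimizer for all $n$ outside a set of density zero (Theorem~\ref{thm:sum}).
\item Conversely, let $N\geq1$ and let $S\subset\N$ satisfy $\sum_{n\in S}1/n<\infty$. Then $S$ coincides with $S(g)$, up to finitely many elements, for a radial kernel $g$ satisfying (H1), (H2), (H4) and either one of (H3a) and (H3b) (Theorem~\ref{thm:main}).
\item Under (H1), (H2) and (H4), minimizers exist for all large $n$ and have uniformly bounded diameter if $g(0)<+\infty$, or if $g_\infty=+\infty$, or if (H3a) holds and (H3b) holds up to a multiplicative constant (Theorem~\ref{thm:diameter}).
\end{itemize}

The first two results together characterize the exceptional sets modulo finite sets. They also show that neither (H3a) nor (H3b) can simply be deleted from~\cite[Theorem~10]{CPT}. The third result contains that theorem, extends it to anisotropic singularities, and adds the diameter bound. In particular, it gives the bound expected in~\cite{CP} for all locally integrable power laws (Remark~\ref{rem:examples}).

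The first result has a short proof from two classical facts, and most of our work goes into the second. There we build a kernel which rewards the distances occurring in some prescribed configurations, one for each $n\notin S$, that accumulate on a Cantor set. Algebraic independence ensures that these distances cannot be assembled into any other large configuration. This step is in the spirit of the reconstruction of generic point sets from their unlabelled distances~\cite{BK}. Equilibria of Cantor type were constructed, for other kernels and another purpose, in~\cite{CS}. No result of these two papers is used here.

Section~\ref{sec:prelim} collects notation and known facts, and Section~\ref{sec:existence} contains the existence results. In Section~\ref{sec:rigid} we construct the prescribed configurations, and in Section~\ref{sec:nonexistence} the kernels.

\section{Preliminaries}\label{sec:prelim}

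A \emph{configuration} is a tuple $Y=(y_1,\ldots,y_n)$ of points of $\R^N$, called particles. A \emph{pair} of $Y$ always means an ordered pair of distinct indices, so that there are $n(n-1)$ pairs. We work with the unnormalized quantities
\[
U(Y)=\sum_{i\neq j}g(y_i-y_j)\,,\qquad W_n=-\inf\big\{U(Y)\colon Y\in(\R^N)^n\big\}\,.
\]
Note that $W_1=0$ and $1\notin S(g)$. The \emph{potential of the particle} $y_i$ is $\sum_{j\neq i}g(y_i-y_j)$, and the potential of a measure is $\psi_\mu(x)=\int g(x-y)\dd\mu(y)$.

The first lemma is taken from~\cite[Lemmas~1 and~2, Proposition~6]{CPT}. It is needed only for Theorem~\ref{thm:diameter}.

\begin{lemma}\label{lem:CPT}
Assume \emph{(H1), (H2)} and \emph{(H4)}. Every minimizer $\mu$ of $\E$ has compact support, and $\psi_\mu\leq m$ on $\spt\mu$. Moreover, $\inf\E_n\to m$. If $Y_k$ are configurations of $n_k\to\infty$ particles with $\E_{n_k}(Y_k)\to m$, then, up to translations and a subsequence, their empirical measures converge weakly-$*$ to a minimizer of $\E$ in $\P(\R^N)$.
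\end{lemma}

The monotonicity of the optimal energy per pair goes back to Fekete~\cite{F}; see also~\cite{K}.

\begin{lemma}[Monotonicity]\label{lem:mono}
Assume \emph{(H1)} and \emph{(H4)}. The sequence $u_n=W_n/(n(n-1))$, $n\geq2$, is nonincreasing, and $|\inf g|=u_2\geq u_n\geq|m|$.
\end{lemma}
\begin{proof}
The energies of the $n$ configurations obtained by deleting one particle of $Y$ add up to $(n-2)U(Y)$. Hence $(n-2)W_n\leq nW_{n-1}$ for $n\geq3$. The lower bound follows from $\int U\dd\mu^{\otimes n}=n(n-1)\E(\mu)$.
\end{proof}

We also need the standard binding criterion (compare~\cite[Section~1.2]{BL}).

\begin{lemma}[Binding]\label{lem:binding}
Assume \emph{(H1)} and \emph{(H2)}. If $n\in S(g)$, then $W_n\leq W_k+W_{n-k}$ for some $1\leq k<n$. If $g$ tends to $0$ at infinity, then $W_n\geq W_k+W_{n-k}$ for all $n$ and all $1\leq k<n$.
\end{lemma}
\begin{proof}
Take a minimizing sequence with $y_1=0$, along which each particle either converges or goes to infinity. Let $k$ be the number of convergent particles. If $k=n$, the limit is a minimizer by lower semicontinuity. Otherwise, by (H2) the interaction between the two groups has nonnegative lower limit, which gives the first claim. For the second, place almost optimal configurations of $k$ and $n-k$ particles far from each other.
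\end{proof}

\section{Existence and Size of Discrete Minimizers}\label{sec:existence}

Our first theorem rests on a simple observation. Exceptional numbers $n$ force relative decreases of order $1/n$ in the sequence of Lemma~\ref{lem:mono}, and this sequence has a positive limit.

\begin{theorem}\label{thm:sum}
Assume \emph{(H1), (H2)} and \emph{(H4)}. Then $S(g)\subset\{3,4,\ldots\}$ and
\[
\prod_{n\in S(g)}\frac{n-1}{n-2}\leq\frac{\inf g}{m}\,.
\]
In particular, $\sum_{n\in S(g)}\frac1{n-1}\leq\log\frac{\inf g}m$.
\end{theorem}
\begin{proof}
Since $W_2>0=2W_1$, Lemma~\ref{lem:binding} gives $2\notin S(g)$. For $n\geq2$ set
\[
\beta_n=u_2\prod_{k\in S(g),\ k\leq n}\frac{k-2}{k-1}\,,
\]
and observe that $(n-1)\beta_n$ is nondecreasing. We show by induction that $u_n\leq\beta_n$, the case $n=2$ being trivial. If $n\notin S(g)$, then $u_n\leq u_{n-1}\leq\beta_{n-1}=\beta_n$. If $n\in S(g)$, then for every $2\leq k<n$
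\[
\frac{W_k}k\leq(k-1)\beta_k\leq(n-2)\beta_{n-1}=(n-1)\beta_n\,,
\]
and the resulting bound on $W_k$ also holds for $k=1$. Lemma~\ref{lem:binding} then yields $W_n\leq n(n-1)\beta_n$. This completes the induction. Hence $\beta_n\geq|m|$ for every $n$, which is the first inequality. The second follows from $\log\frac{n-1}{n-2}\geq\frac1{n-1}$.
\end{proof}

We turn to the size of minimizers, and to conditions that make $S(g)$ finite. Two ideas below come from the proof of~\cite[Theorem~10]{CPT}: relocating all the distant particles at once, and looking for low values of $\psi_\mu$ just outside the convex hull of $\spt\mu$. We choose the new positions at random instead of on a grid, so that the relocation requires no regularity of $g$.

\begin{theorem}\label{thm:diameter}
Assume \emph{(H1), (H2)} and \emph{(H4)}. There exist $D>0$ and $S'\subset\N$ with $\sum_{n\in S'}1/n<\infty$ such that, for every $n\notin S'$, the energy $\E_n$ has minimizers and all of them have diameter at most $D$. The set $S'$ can be taken finite in each of the following cases:
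\begin{enumerate}[label=\emph{(\alph*)},itemsep=3pt]
\item $g(0)<+\infty$;
\item $g_\infty=+\infty$;
\item \emph{(H3a)} holds, and there are $C,\bar r>0$ with $g(y)\leq C(1+|g(x)|)$ for $0<|x|\leq|y|<\bar r$;
\item for every minimizer $\mu$ of $\E$, the set $\{\psi_\mu<g_\infty\}$ has positive Lebesgue measure.
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Step 1.} We reduce (b) and (c) to the other two cases. Let $\mu$ minimize $\E$. Its support is compact, so $\psi_\mu$ is locally integrable, and (b) implies (d).

Suppose that (c) holds and (a) does not. Then $\mu$ has no atoms. Fix a unit vector $e$, and let $\bar x$ maximize $x\cdot e$ on $\spt\mu$, so that $|\bar x+te-z|\geq|\bar x-z|$ for $z\in\spt\mu$ and $t>0$. For $0<t<\bar r/2$ and $z\in\spt\mu\setminus\{\bar x\}$ we have
\[
|g(\bar x+te-z)|\leq C'\big(1+|g(\bar x-z)|\big)\,,
\]
by the inequality in (c) if $|\bar x-z|<\bar r/2$, and by (H3a) otherwise. The right-hand side is $\mu$-integrable because $\psi_\mu(\bar x)\leq m$. By dominated convergence, $\psi_\mu(\bar x+te)\to\psi_\mu(\bar x)<0$ as $t\searrow0$. Since $\psi_\mu$ is continuous outside $\spt\mu$, it is negative on a nonempty open set, and (d) holds.

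\medskip
\noindent\emph{Step 2.} If (a) or (d) holds, put $S_0=\emptyset$. Otherwise, put
\[
S_0=\big\{n\geq3\colon W_n-W_{n-1}<|m|(n-1)\big\}\,.
\]
Since $W_n-W_{n-1}=(n-1)\big(2u_n-(n-2)(u_{n-1}-u_n)\big)$, every $n\in S_0$ satisfies $u_{n-1}-u_n>|m|/n$. Thus $\sum_{n\in S_0}1/n<\infty$ by Lemma~\ref{lem:mono}.

We claim that there is $D$ such that, for $n>D$ and $n\notin S_0$, every configuration of $n$ particles with
\begin{equation}\label{eq:almost}
U(Y)\leq-W_n+1
\end{equation}
has diameter at most $D$. By lower semicontinuity, this proves the theorem.

If the claim is false, there is a sequence of integers $n\to\infty$ outside $S_0$, with configurations $Y$ satisfying~\eqref{eq:almost} whose diameters diverge. By Lemma~\ref{lem:CPT} we may assume that their empirical measures converge to a minimizer $\mu$, supported in an open ball $B_R$. Then all but $o(n)$ particles lie in $B_R$. Fix a real number $\tau<g_\infty$, to be chosen below, and $R'$ such that $g\geq\tau$ outside $B_{R'}$. Let $Y'$ consist of the particles in $B_{R+R'}$, and let $l$ be the number of the remaining ones. For large $n$ we have $1\leq l=o(n)$. As $g$ is bounded from below, each of these $l$ particles has potential at least $(\tau-o(1))n$, and
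\begin{equation}\label{eq:outer}
U(Y)\geq U(Y')+2ln\big(\tau-o(1)\big)\,.
\end{equation}

\medskip
\noindent\emph{Step 3.} If neither (a) nor (d) holds, take $\tau=m/4$ and delete one of the $l$ outer particles. By~\eqref{eq:almost} we get $W_n-W_{n-1}\leq|m|n/2+o(n)$, which contradicts $n\notin S_0$.

In case (a), take $\tau=m/2$. By~\eqref{eq:outer} we have $U(Y')\leq(m+o(1))n^2$, so some particle of $Y'$ has potential at most $(m+o(1))n$ in $Y'$. Placing the $l$ outer particles on top of it, we obtain a configuration with energy at most
\[
U(Y')+2ln\big(m+o(1)\big)+l(l+1)g(0)=U(Y')+2ln\big(m+o(1)\big)\,.
\]
For large $n$ this is less than $U(Y)-1$, contradicting~\eqref{eq:almost}.

In case (d), there are $\beta<g_\infty$ and a bounded Borel set of positive measure on which $\psi_\mu\leq\beta$. Let $\nu$ be the uniform probability measure on this set, and take $\beta<\tau<g_\infty$. Since $g\in L^1_{\rm loc}$, the potential $\psi_\nu$ is continuous and $\E(\nu)<\infty$. The configurations $Y'$ stay in a fixed ball, so
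\[
\frac1n\sum_{y\in Y'}\psi_\nu(y)\to\int\psi_\nu\dd\mu=\int\psi_\mu\dd\nu\leq\beta\,.
\]
If we add to $Y'$ a number $l$ of independent points with law $\nu$, the expected energy is
\[
U(Y')+2l\sum_{y\in Y'}\psi_\nu(y)+l(l-1)\E(\nu)\leq U(Y')+2ln\big(\beta+o(1)\big)\,.
\]
By~\eqref{eq:outer} this is again less than $U(Y)-1$ for large $n$, a contradiction.
\end{proof}

\begin{remark}\label{rem:examples}
Condition (c) follows from (H3a) and (H3b). It also holds for any continuous perturbation of $\Psi(x/|x|)|x|^{-s}$, where $0<s<N$ and $\Psi$ is even, positive and continuous. Furthermore, the theorem applies with $S'$ finite to
\[
g(x)=\frac{|x|^\beta}\beta-\frac{|x|^\alpha}\alpha\,,\qquad-N<\alpha<\beta\,,
\]
where $|x|^0/0$ stands for $\log|x|$. If $\beta\geq0$, we subtract a constant to obtain (H4), and use (b). If $\beta<0$, the uniform measure on a large ball has negative energy, and we use (c).
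\end{remark}

\section{Rigid Families of Distances}\label{sec:rigid}

In this section $T\subset\N$ is an infinite set, $J=T\cup\{\infty\}$, and $\R$ is identified with the first coordinate axis of $\R^N$. We construct sets $X_j\subset\R$, $j\in J$, which can be recognized inside $\R^N$ from their distances alone.

We start from the classical fact that there is a nonempty perfect set $Z\subset\R$ whose elements are algebraically independent over $\Q$ (see~\cite{vN,M}). We choose radii $r_k$ and points $x_w\in Z$, indexed by the finite words $w$ in the digits $0,1,2$, as follows. Let $r_0=1$, and let $x_\emptyset\in Z$ be arbitrary. For each word $w$ of length $k$, pick distinct points $x_{w0},x_{w1},x_{w2}\in Z$ within distance $r_k/4$ of $x_w$. Then pick $r_{k+1}>0$ such that the mutual distances in each of these triples are at least $11r_{k+1}$. In particular, $r_{k+1}\leq r_k/22$.

Every infinite word $w$ determines a limit point $x_w\in Z$, which lies within $r_k/2$ of the point indexed by its first $k$ digits. Consequently,
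\begin{equation}\label{eq:tree}
10r_{k+1}\leq|x_w-x_{w'}|\leq r_k
\end{equation}
if the longest common prefix of the infinite words $w,w'$ has length $k$. A \emph{$k$-cell} is the set of the points $x_w$, where $w$ ranges over the infinite words with a given prefix of length $k$. The cell is \emph{binary} if this prefix does not contain the digit $2$.

Let $X_\infty$ be the set of the points $x_w$, where $w$ is an infinite word in the digits $0,1$. For $j\in T$, let $X_j$ consist of $j$ points, labelled by $l=0,\ldots,j-1$. The word of the point labelled $l$ is made of the first $j$ binary digits of $l$, starting from the least significant, followed by $222\ldots$ The following properties are immediate.
\begin{enumerate}[label=(P\arabic*),itemsep=3pt]
\item The sets $X_j$, $j\in J$, are compact and pairwise disjoint, and $X_j\to X_\infty$ in the Hausdorff distance as $j\to\infty$.
\item The set $X_j$ meets at most $2^k$ of the $k$-cells. If $k\leq j$, these are all binary.
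\item For finite $j$, the points labelled $l$ and $l'$ lie in the same $k$-cell if and only if $2^k$ divides $l-l'$.
\end{enumerate}
Define
\[
A_j=\big\{|x-x'|\colon x,x'\in X_j,\ x\neq x'\big\}\,,\qquad A=\{0\}\cup\bigcup_{j\in J}A_j\,,\qquad A_{\leq i}=\bigcup_{j\in T,\ j\leq i}A_j\,.
\]
By independence, every nonzero element of $A$ is a difference of two elements of $Z$ in exactly one way. We say that these two elements \emph{occur} in it. In particular, the sets $A_j$ are pairwise disjoint. By (P1), the sets $A\subset[0,1]$ and $A\setminus A_{\leq i}$, $i\in\N$, are compact.

\begin{lemma}[Rigidity]\label{lem:rigid}
There is an integer $M\geq4$, depending only on $N$, such that the following hold.
\begin{enumerate}[label=\emph{(\roman*)},itemsep=3pt]
\item If $y\in\R^N$, $j\in J$, and $|y-x|\in A$ for three distinct points $x\in X_j$, then $y\in X_j$.
\item Any set of $M$ points of $\R^N$ with all mutual distances in $A$ is contained in $\Phi(X_j)$, for some $j\in J$ and some isometry $\Phi$ of $\R^N$.
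\end{enumerate}
\end{lemma}
\begin{proof}
(i) Call the points $x_1,x_2,x_3$, and let $L_\alpha=|y-x_\alpha|$. We may assume that all $L_\alpha$ are positive. A sphere meets a line at most twice, so we may also assume $L_1\neq L_2$. Since $L_\alpha^2-x_\alpha^2$ is an affine function of $x_\alpha$,
\[
(x_1-x_3)(L_1^2-L_2^2)-(x_1-x_2)(L_1^2-L_3^2)=(x_1-x_2)(x_1-x_3)(x_2-x_3)\,.
\]
This is an identity in the polynomial ring $\Q[Z]$, where the $L_\alpha$ are linear forms. The prime $x_1-x_2$ therefore divides $L_1^2-L_2^2$, that is, $L_1\pm L_2=\kappa(x_1-x_2)$ for one of the signs and some $\kappa\in\Q$. As $L_1\neq L_2$, some element of $Z$ occurs in exactly one of $L_1,L_2$, and so $\kappa=\pm1$. The triangle $y,x_1,x_2$ is thus degenerate, and $y\in\R$.

Write $y=x_\alpha+z_\alpha-z'_\alpha$, where $z_\alpha$ and $z_\alpha'$ belong to the same set of our family. If $z'_\alpha=x_\alpha$ for some $\alpha$, then $y=z_\alpha\in X_j$. Otherwise $x_1,x_2,x_3$ all have positive coefficients in the unique expression of $y$ as a rational combination of elements of $Z$. This is impossible, because $x_1+z_1-z_1'$ has at most two positive coefficients.

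\medskip
(ii) Let $\ell=N(N+1)$ and $M=\ell^{2N+2}+2\ell^{N+1}+1$, and let $Y$ be a set as in the statement. We first find three collinear points in $Y$. Choose an affine basis $y_0,\ldots,y_d\in Y$ of the affine hull of $Y$. Let $Z_0$ be the set of elements of $Z$ occurring in their mutual distances, so that $\#Z_0\leq\ell$. The Gram matrix $G$ of the vectors $y_\alpha-y_0$, $1\leq\alpha\leq d$, is positive definite and has entries in $\Q[Z_0]$. For $y\in Y$ put $L_\alpha=|y-y_\alpha|$, and define $v\in\R^d$ by
\[
v_\alpha=(y-y_0)\cdot(y_\alpha-y_0)=\tfrac12\big(L_0^2-L_\alpha^2+G_{\alpha\alpha}\big)\,.
\]
Then $y$ is an affine function of $v$, and
\begin{equation}\label{eq:gram}
L_0^2=v\cdot G^{-1}v\,.
\end{equation}
In particular, at most $\ell^{2N+2}$ points $y\in Y$ have $L_0,\ldots,L_d\in Z_0-Z_0$.

For any other $y\in Y$, some $z\in Z\setminus Z_0$ occurs in some $L_\alpha$. We read~\eqref{eq:gram} as an identity between polynomials in $z$ over the field $\Q(Z\setminus\{z\})$. If $v''\in\Q^d$ is the coefficient of $z^2$ in $v$, comparing the coefficients of $z^4$ gives $v''\cdot G^{-1}v''=0$, hence $v''=0$. This means that $z$ occurs in every $L_\alpha$, say $L_\alpha=|z-z_\alpha|$ with $z_\alpha\in Z\setminus\{z\}$. If some $z_\alpha$ were not in $Z_0$, by the same argument it would also occur in all of $L_0,\ldots,L_d$. These numbers would then be equal, and~\eqref{eq:gram} would give $(z-z_0)^2\in\Q(Z_0)$, which is false. Hence $z_0,\ldots,z_d\in Z_0$, and
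\[
v_\alpha=z(z_\alpha-z_0)+\tfrac12\big(z_0^2-z_\alpha^2+G_{\alpha\alpha}\big)\,.
\]
So $y$ lies on a line which depends only on $(z_0,\ldots,z_d)$. There are at most $\ell^{N+1}$ such lines, and by the choice of $M$ one of them contains three points of $Y$.

The distances between these three points satisfy a relation $(e_1-e_1')+(e_2-e_2')=e_3-e_3'$, where $e_\alpha>e_\alpha'$ lie in the same set of our family. By linear independence there is a cancellation on the left, say $e_1'=e_2$. Then $e_1,e_2,e_2'$ lie in a single $X_j$, and are congruent to our three points. After an isometry the three points belong to $X_j$, and then $Y\subset X_j$ by~(i).
\end{proof}

From now on we use the constants
\begin{equation}\label{eq:constants}
C_0=2M^2\,,\qquad\theta=\frac1{100\,C_0}\,,\qquad q=1+\frac{2C_0}\theta\,.
\end{equation}
Note that $1/\theta$ and $q$ are integers, and that $2^{-q/2}\leq\theta$. For $\eta>0$, we say that a distance $t$ is \emph{$\eta$-bad} if $t\geq5r_q$ and $\dist(t,A)\geq\eta$. The next lemma is a stable version of the previous one. It is essential that the constant $C_0$ in~(ii) does not depend on the precision $s$.

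\begin{lemma}[Stability]\label{lem:stable}\
\begin{enumerate}[label=\emph{(\roman*)},itemsep=3pt]
\item For all $k\geq0$ and $d>0$ there is $\xi\in(0,\frac12]$ such that, if $j\in J$ and $\dist(y,X_j)\geq d$, the set $\{x\in X_j\colon\dist(|y-x|,A)<2\xi\}$ meets at most two $(k+2)$-cells.
\item For every $s>0$, all sufficiently small $\eta>0$ have the following property. Let $Y$ be a configuration of $n\geq2C_0$ particles with at most $n^2/(2C_0)$ pairs at distance $\leq4r_{q-1}$, and let $\delta n^2$ be the number of its pairs at an $\eta$-bad distance. Then there are $j\in J$ and an isometry $\Phi$ such that all but at most $C_0\delta n$ particles lie within distance $s$ of $\Phi(X_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise, take counterexamples with $\xi\to0$. Along a subsequence, $j$ is constant or tends to $\infty$, and the point $y$ converges, as do three points of the set in question taken from different cells. By~\eqref{eq:tree} the three limits are distinct. By (P1) and the compactness of $A$, this contradicts Lemma~\ref{lem:rigid}\,(i).

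\medskip
(ii) Call $M$ points an \emph{$\eta$-frame} if their mutual distances exceed $4r_{q-1}$ and are not $\eta$-bad. We claim that, for small $\eta$, every $\eta$-frame admits $j$ and $\Phi$ such that any point with no $\eta$-bad distance to the frame lies within $s$ of $\Phi(X_j)$.

If not, take frames violating this with $\eta\to0$. After translations, a subsequence converges to $M$ points whose mutual distances belong to $A$ and exceed $10r_q$. By Lemma~\ref{lem:rigid}\,(ii), these points lie in some $\Phi(X_j)$. For each frame of the subsequence there is a point with no $\eta$-bad distance to it, and at distance more than $s$ from $\Phi(X_j)$. These points are bounded, and we let $y$ be one of their limit points. The distance from $y$ to each point of the limit frame either belongs to $A$ or is at most $5r_q$, and the latter happens at most once. Since $M\geq4$, Lemma~\ref{lem:rigid}\,(i) gives $y\in\Phi(X_j)$. This contradiction proves the claim.

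We may now assume $\delta<1/C_0$, as otherwise there is nothing to prove. Pick $M$ particles of $Y$ independently and uniformly at random. They fail to be an $\eta$-frame with probability at most
\[
\binom M2\Big(\frac1{2C_0}+\frac1n+\delta\Big)<\frac12\,.
\]
The expected number of particles at an $\eta$-bad distance from at least one of them is at most $M\delta n$. Hence there is an $\eta$-frame for which this number is at most $2M\delta n\leq C_0\delta n$, and the claim concludes the proof.
\end{proof}

\section{Non-existence of Discrete Minimizers}\label{sec:nonexistence}

Throughout this section we fix a set $S\subset\N$ with
\begin{equation}\label{eq:small}
\sum_{n\in S}\frac1n\leq\frac\theta6\,,
\end{equation}
and we use the sets of Section~\ref{sec:rigid} with $T=\N\setminus S$. Our kernel will have narrow wells of depth $a_j$ at the distances in $A_j$, so that for large $n$ only $X_n$ can compete for the minimum. We begin by choosing the depths.

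Let $\tau_k(n)$ be the number of ordered pairs of distinct integers in $\{0,\ldots,n-1\}$ that are congruent modulo $2^k$. By convexity, however $n$ objects are distributed among at most $2^k$ classes, at least $\tau_k(n)$ pairs lie in a common class. Put
\[
F_n=n(n-1)-\tau_q(n)\,,\qquad H_n=\sum_{k\geq1}\tau_k(n)\,.
\]
Since $\tau_k(n)-\tau_k(n-1)=2\lfloor2^{-k}(n-1)\rfloor$, we have $\tau_k(n)\leq2^{-k}n(n-1)$ and
\begin{equation}\label{eq:incr}
2(1-\theta)(n-1)\leq F_n-F_{n-1}\leq2(n-1)\,,\qquad0\leq H_n-H_{n-1}\leq2(n-1)\,.
\end{equation}

\begin{lemma}\label{lem:depths}
There is a strictly decreasing sequence $1=a_1>a_2>\cdots$, with limit $a\geq1-\theta$, such that the numbers
\[
V_n=a_nF_n-\theta H_n\,,\qquad V_n^*=\max_{1\leq k<n}\,(V_k+V_{n-k})
\]
satisfy $V_n=V_n^*$ for $n\in S$, and $V_n\geq V_n^*+n/2$ for $n\in T\setminus\{1\}$. Moreover, $V_n\geq n(n-1)/2$ for all $n$.
\end{lemma}
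\begin{proof}
We have $V_1=0$, and we set $V_0=0$. For $n\geq2$, let $a_n=a_{n-1}-\theta2^{-n}$ if $n\in T$, and define $a_n$ by the equation $V_n=V_n^*$ if $n\in S$. We prove by induction the stated inequality for $n\in T$, together with
\[
V_n-V_{n-1}\leq2(n-1)\ \text{ for all }n\,,\qquad0<a_{n-1}-a_n\leq3/n\ \text{ for }n\in S\,.
\]
Suppose that these hold for all indices less than $n$. Then $1-\theta\leq a_{n-1}\leq1$ by~\eqref{eq:small}. For $1\leq k\leq n/2$ we have $V_k+V_{n-k}\leq2(k-1)+V_{k-1}+V_{n-k}\leq n-2+V_{n-1}$, so that
\begin{equation}\label{eq:star}
0\leq V_n^*-V_{n-1}\leq n-2\,.
\end{equation}
Moreover, by~\eqref{eq:incr},
\begin{equation}\label{eq:Vincr}
(2-6\theta)(n-1)\leq V_n-V_{n-1}+(a_{n-1}-a_n)F_n\leq2(n-1)\,,
\end{equation}
since the middle term equals $a_{n-1}(F_n-F_{n-1})-\theta(H_n-H_{n-1})$.

If $n\in T$, then $0<(a_{n-1}-a_n)F_n\leq\theta(n-1)$. Hence $\frac32(n-1)\leq V_n-V_{n-1}\leq2(n-1)$, and $V_n\geq V_n^*+n/2$ by~\eqref{eq:star}. If $n\in S$, then~\eqref{eq:star} and~\eqref{eq:Vincr} give $V_n-V_{n-1}\leq n-2$ and $0<(a_{n-1}-a_n)F_n\leq2(n-1)$. As $F_n\geq(1-\theta)n(n-1)$, the induction is complete. Finally, $V_n\geq((1-\theta)^2-\theta)n(n-1)\geq n(n-1)/2$.
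\end{proof}

We now fix the remaining parameters, in the following order.
\begin{enumerate}[label=(\arabic*),itemsep=3pt]
\item Let $\sigma_n=(a_{\lfloor n/4\rfloor+1}-a+n^{-1/2})^{1/2}$, which decreases to $0$. Choose positive integers $k_n\to\infty$ with $4^{k_n}\sigma_n\to0$. In particular, $k_n=O(\log n)$.
\item Choose a nonincreasing sequence $\rho_n>0$ with $\rho_n\leq r_{9n^2/\theta}$ and $3\rho_n\leq\dist(A_{\leq n},A\setminus A_{\leq n})$, where the distance from the empty set is $+\infty$. In particular, $\rho_n\leq r_n$.
\item For $k\geq0$, let $d_k$ be the minimum of the finite set $\{r_{k+1}\}\cup\{\rho_n\colon k_n=k\}$. Let $\xi_k$ be given by Lemma~\ref{lem:stable}\,(i) with $d=d_k$.
\item Let $s_n=\min\{\rho_n,\xi_0,\ldots,\xi_{k_n}\}$. Choose a nonincreasing sequence $\eta_n>0$ such that Lemma~\ref{lem:stable}\,(ii) holds with $s=s_n$ and $\eta=\eta_n$.
\item For $i\geq1$, let $c_i=\theta$ if $i\neq q$, let $c_q=\theta+a$, and set
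\[
\lambda_i=2C_0\big(2^{-i}c_i+a_i-a_{i+1}\big)+\tfrac14(\sigma_i-\sigma_{i+1})\,.
\]
Then $\sum_i\lambda_i\leq6C_0\theta+\frac12<a$ and $\sum_i2^{-i/2}c_i\leq1$.
\end{enumerate}
For $k\geq0$, let $\chi_k\colon[0,\infty)\to[0,1]$ be continuous and nonincreasing, equal to $1$ on $[0,4r_k]$ and to $0$ on $[5r_k,\infty)$. The wells $\omega$ and the penalty $p$ are defined by
\begin{gather*}
\omega_i(t)=\Big(1-\frac{\dist(t,A_{\leq i})}{\rho_i}\Big)^+,\qquad\omega=\sum_{i\geq1}(a_i-a_{i+1})\,\omega_i\,,\\
p(t)=\sum_{i\geq1}\lambda_i\min\Big\{1,\frac{\dist(t,A)}{\eta_i}\Big\}\,.
\end{gather*}
Both series converge uniformly, so $\omega$ and $p$ are continuous. We also need a barrier $b$, for which we take either of the functions
\[
b^{\rm I}(t)=16\sum_{k\geq0}2^k\chi_k(t)\min\Big\{1,\frac{\dist(t,A)}{\xi_k}\Big\}\,,\qquad b^{\rm II}=16\cdot\mathbf 1_{(4r_q,\infty)\setminus A}\,.
\]
The kernel is $g(x)=\gamma(|x|)$, where
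\begin{equation}\label{eq:kernel}
\gamma=\theta\sum_{k\geq1}\chi_k+(1-\chi_q)(p-a-\omega)+b\quad\text{on }[0,4]\,,\qquad\gamma(t)=\gamma(4)e^{4-t}\quad\text{for }t>4\,.
\end{equation}
We have $b\geq16$ on $[\frac32,4]$, while $p\leq a$ and $a+\omega\leq1$ everywhere. Hence $\gamma>0$ on $[\frac32,\infty)$, and on the whole half-line
\begin{equation}\label{eq:lower}
\gamma\geq\theta\sum_{k\geq1}\chi_k+(1-\chi_q)(p-a-\omega)\geq\theta\sum_{k\geq1}\chi_k-1\,.
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernel $g$ is finite away from the origin, tends to $0$ at infinity, and satisfies \emph{(H1)} and \emph{(H4)}. It satisfies \emph{(H3a)} if $b=b^{\rm I}$, and \emph{(H3b)} if $b=b^{\rm II}$. Moreover, $W_n\geq V_n$ for every $n$.
\end{lemma}
\begin{proof}
The sums involving $\chi_k$ are locally finite on $(0,\infty)$, and $\gamma(t)\to+\infty=\gamma(0)$ as $t\to0$. Thus $\gamma$ is continuous if $b=b^{\rm I}$. If $b=b^{\rm II}$, then $\gamma$ is lower semicontinuous because $A$ is closed, and it equals the nonincreasing function $\theta\sum_k\chi_k$ on $[0,4r_q]$. In both cases $-1\leq\gamma\leq34\cdot2^k$ on $[5r_{k+1},\infty)$. Since $r_k\leq22^{-k}$, the kernel is locally integrable.

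Consider two points of $X_j$ whose words have a longest common prefix of length $h$, and let $t$ be their distance. By~\eqref{eq:tree}, $\chi_k(t)=1$ for $k\leq h$ and $\chi_k(t)=0$ for $k>h$. Also, $p(t)=b(t)=0$, while $\omega_i(t)$ equals $1$ for $i\geq j$ and $0$ for $i<j$. With $a_\infty=a$, we obtain
\[
\gamma(t)=\theta h-a_j\mathbf 1_{\{h<q\}}\,.
\]
Therefore the measure on $X_\infty$ which gives mass $2^{-k}$ to each binary $k$-cell has energy $\theta-a(1-2^{-q})<0$, and (H4) holds. By (P3), the same formula gives $U(X_n)=-V_n$, hence $W_n\geq V_n$, for $n\in T$. For $n\in S$, the inequality follows by induction from $V_n=V_n^*$ and Lemma~\ref{lem:binding}.
\end{proof}

The core of the argument is the following description of the minimizers.

\begin{prop}\label{prop:structure}
Let $g$ be given by~\eqref{eq:kernel}. There is $n_0$ such that, if $n\geq n_0$ and $\E_n$ has a minimizer, then $n\in T$ and $W_n=V_n$.
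\end{prop}
\begin{proof}
Let $Y$ be a minimizer with $n$ particles, where $n$ is large. Then $U(Y)\leq-V_n\leq0$. Denote by $I_k$ and $\Omega_i$ the sums of $\chi_k$ and $\omega_i$ over the distances of all pairs of $Y$. Let $\delta_in^2$ be the number of pairs at an $\eta_i$-bad distance, and note that $\delta_i$ is nondecreasing in $i$. By~\eqref{eq:lower} we have $\theta\sum_{k\geq1}I_k\leq n^2$. Hence, for every $k\geq1$,
\begin{equation}\label{eq:noncon}
\text{at most }n^2/(\theta k)\text{ pairs are at distance}\leq4r_k\,.
\end{equation}
In particular, at most $n^2/(9i^2)$ pairs are at distance $\leq2\rho_i$, and no pair is at distance $\leq2\rho_n$.

By~\eqref{eq:noncon} with $k=q-1$, we can apply Lemma~\ref{lem:stable}\,(ii). For each $i\geq1$ it gives $j(i)\in J$ and an isometry $\Phi_i$ such that all but at most $C_0\delta_in$ particles lie within $s_i$ of $\Phi_i(X_{j(i)})$. We call these particles \emph{$i$-regular}, and we \emph{attach} each of them to a point $x\in X_{j(i)}$ such that $\Phi_i(x)$ is within $s_i$ of it.

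\medskip
\noindent\emph{Step 1. Almost all particles are $n$-regular.} Two $k$-regular particles attached to the same $k$-cell are at distance at most $3r_k$. By (P2) and the Cauchy--Schwarz inequality, $I_k\geq2^{-k}(1-2C_0\delta_k)n^2-n$. Since also $I_k\geq0$, and $\min\{n,2^{-k}n^2\}\leq2^{-k/2}n^{3/2}$, we get
\begin{equation}\label{eq:Ik}
\widetilde I_k:=I_k-2^{-k}(1-2C_0\delta_k)n^2+2^{-k/2}n^{3/2}\geq0\,.
\end{equation}
Next we show that
\begin{equation}\label{eq:Omega}
\Omega_i\leq2C_0\delta_in^2\qquad\text{for }i\leq n/4\,.
\end{equation}
This is trivial if $C_0\delta_i\geq\frac12$, so we may assume that more than $n/2$ particles are $i$-regular. If $j(i)\leq i$, then at least $\frac n2(\frac n{2i}-1)\geq\frac{n^2}{8i}$ pairs are attached to a common point. These pairs are at distance $\leq2\rho_i$, which contradicts the bound $n^2/(9i^2)$. Hence $j(i)>i$. The distance between two $i$-regular particles is then within $2\rho_i$ of $A\setminus A_{\leq i}$, and $\omega_i$ vanishes there. Only pairs containing a particle which is not $i$-regular contribute to $\Omega_i$, and~\eqref{eq:Omega} follows.

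On the one hand, \eqref{eq:lower} gives
\[
U(Y)+an(n-1)\geq\sum_{k\geq1}c_kI_k+n^2\sum_{i\geq1}\lambda_i\delta_i-\sum_{i\geq1}(a_i-a_{i+1})\Omega_i\,.
\]
On the other hand, $U(Y)\leq-V_n\leq\theta H_n-aF_n$, so that
\[
U(Y)+an(n-1)\leq\sum_{k\geq1}c_k\tau_k(n)\leq n^2\sum_{k\geq1}2^{-k}c_k\,.
\]
We compare the two bounds, using~\eqref{eq:Ik}, \eqref{eq:Omega}, and $\Omega_i\leq n^2$ for $i>n/4$. By the definitions of $\lambda_i$ and $\sigma_n$, we obtain
\[
\sum_{k\geq1}c_k\widetilde I_k+\frac{n^2}4\sum_{i\geq1}(\sigma_i-\sigma_{i+1})\delta_i\leq n^{3/2}+(a_{\lfloor n/4\rfloor+1}-a)n^2=\sigma_n^2n^2\,.
\]
All terms on the left are nonnegative, and $\delta_i\geq\delta_n$ for $i\geq n$. Therefore
\begin{equation}\label{eq:step1}
\delta_n\leq4\sigma_n\,,\qquad I_k\leq\big(2^{-k}+\sigma_n^2/\theta\big)n^2\quad\text{for all }k\geq1\,.
\end{equation}

\medskip
\noindent\emph{Step 2. The regular particles are evenly distributed.} From now on ``regular'' means $n$-regular, $j=j(n)$, and we assume that $\Phi_n$ is the identity. The number $n'$ of regular particles is at least $(1-4C_0\sigma_n)n$. They are attached to distinct points, so $j\geq n'\geq k_n+2$ for large $n$.

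Let $1\leq k\leq k_n+2$. For each binary $k$-cell $Q$, let $n_Q$ be the number of regular particles attached to it. Then $\sum_Qn_Q=n'$ by (P2), and $\sum_Qn_Q^2\leq I_k+n$. By~\eqref{eq:step1},
\[
\sum_Q(n_Q-2^{-k}n)^2=\sum_Qn_Q^2-2^{-k}n^2+2^{1-k}n(n-n')\leq\Big(\frac{\sigma_n^2}\theta+\frac1n+4C_0\sigma_n\Big)n^2\,.
\]
The right-hand side is $o(4^{-k_n}n^2)$. Hence, for large $n$,
\begin{equation}\label{eq:equi}
n_Q\geq2^{-k-1}n\qquad\text{for every binary $k$-cell $Q$ with }1\leq k\leq k_n+2\,.
\end{equation}

\medskip
\noindent\emph{Step 3. Every particle lies within $\rho_n$ of $X_j$.} Each particle has nonpositive potential, since otherwise we could lower the energy by moving it far away. Suppose that $\rho_n<\dist(y,X_j)\leq2$ for some particle $y$. Its distance from every regular particle is at most $4$. We claim that
\begin{equation}\label{eq:barrier}
\sum_{y'\text{ regular}}b(|y-y'|)\geq2n\,.
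\end{equation}
Since $\gamma\geq b-1$ on $[0,4]$ and $\gamma\geq-1$ everywhere, this makes the potential of $y$ at least $n$, a contradiction.

To prove~\eqref{eq:barrier}, we use the following consequence of Lemma~\ref{lem:stable}\,(i) and of the choice of $s_n$. If $k\leq k_n$ and $\dist(y,X_j)\geq d_k$, then all but at most two $(k+2)$-cells are \emph{good}, in the sense that every regular particle $y'$ attached to them satisfies $\dist(|y-y'|,A)\geq\xi_k$.

If $b=b^{\rm I}$, let $k$ be the largest integer in $[0,k_n]$ with $\dist(y,X_j)\leq2r_k$. Then $\dist(y,X_j)\geq d_k$, both when $k<k_n$ and when $k=k_n$. The $k$-cell of a point of $X_j$ nearest to $y$ is binary. It contains four binary $(k+2)$-cells, and one of these is good. By~\eqref{eq:equi}, at least $2^{-k-3}n$ regular particles $y'$ are attached to this good cell. They satisfy $|y-y'|\leq2r_k+r_k+s_n\leq4r_k$, hence $b(|y-y'|)\geq16\cdot2^k$, and~\eqref{eq:barrier} follows.

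If $b=b^{\rm II}$, take $k=k_n$. By~\eqref{eq:tree}, one of the two binary $1$-cells is at distance at least $5r_1$ from $y$. It contains at least $2^{k+1}-2\geq2^k$ good binary $(k+2)$-cells, and at least $n/8$ regular particles $y'$ are attached to these. For them $|y-y'|\geq4r_1>4r_q$ and $|y-y'|\notin A$, so~\eqref{eq:barrier} holds again.

Thus every particle is either within $\rho_n$ of $X_j$, or at distance more than $2$ from it. Particles of the two kinds are at distance at least $\frac32$ from each other, where $\gamma>0$. If there were particles of the second kind, translating all of them far away would lower the energy. So there are none.

\medskip
\noindent\emph{Step 4. Conclusion.} No pair is at distance $\leq2\rho_n$, so the particles lie within $\rho_n$ of $n$ distinct points of $X_j$. In particular, $j\geq n$. For $k\leq n$, two particles corresponding to the same $k$-cell are at distance at most $3r_k$, so $I_k\geq\tau_k(n)$ by (P2). This also holds for $k>n$, where $\tau_k(n)=0$.

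Let $j'=\min\{j,n+1\}$. For $i<j'$, the distance of every pair is within $2\rho_n\leq2\rho_i$ of $A\setminus A_{\leq i}$, so $\omega_i$ vanishes at it. Hence $a+\omega\leq a_{j'}$ at all these distances, and~\eqref{eq:lower} gives
\[
\theta H_n-a_nF_n=-V_n\geq U(Y)\geq\theta\sum_{k\geq1}I_k-a_{j'}\big(n(n-1)-I_q\big)\geq\theta H_n-a_{j'}F_n\,.
\]
Since $a_{n+1}<a_n$, we must have $j'=n$. Thus $n=j\in T$, and $W_n=-U(Y)=V_n$.
\end{proof}

We can now prove the characterization announced in the introduction.

\begin{theorem}\label{thm:main}
Let $N\geq1$ and $S\subset\N$. The following are equivalent.
\begin{enumerate}[label=\emph{(\roman*)},itemsep=3pt]
\item $\sum_{n\in S}1/n<\infty$.
\item There is a kernel $g$ on $\R^N$ satisfying \emph{(H1), (H2)} and \emph{(H4)} such that, for all sufficiently large $n$, the energy $\E_n$ has a minimizer if and only if $n\notin S$.
\end{enumerate}
In \emph{(ii)}, the kernel can be chosen radial, finite away from the origin and vanishing at infinity. In addition, it can be chosen to satisfy whichever one of \emph{(H3a)} and \emph{(H3b)} is prescribed.
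\end{theorem}
\begin{proof}
Theorem~\ref{thm:sum} shows that (ii) implies (i). Assume (i). After removing finitely many elements from $S$, we may suppose that~\eqref{eq:small} holds. Let $g$ be given by~\eqref{eq:kernel}. By Lemma~\ref{lem:kernel} it satisfies the required hypotheses, and by Proposition~\ref{prop:structure} there is no minimizer if $n\in S$ and $n\geq n_0$. It remains to show that $T\cap S(g)$ is finite.

Let $n\in T\cap S(g)$. Applying Lemma~\ref{lem:binding} repeatedly, we write $n=n_1+\cdots+n_h$ with $h\geq2$, $n_i\notin S(g)$, and $W_n\leq\sum_iW_{n_i}$. For the parts $n_i\geq n_0$ we have $W_{n_i}=V_{n_i}$ by Proposition~\ref{prop:structure}. Let $l$ be the sum of the other parts. Since $g\geq-1$ and $V_l\geq l(l-1)/2$,
\[
\sum_{i\colon n_i<n_0}W_{n_i}\leq n_0l\leq V_l+C\,,
\]
where $C$ depends only on $n_0$. If $l=n$, we get $n(n-1)/2\leq V_n\leq W_n\leq n_0n$. If $l<n$, the superadditivity of $V$, given by Lemma~\ref{lem:depths}, yields
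\[
V_n^*+\frac n2\leq V_n\leq W_n\leq V_n^*+C\,.
\]
In both cases $n$ is bounded in terms of $n_0$, and the proof is complete.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:diameter}\,(a), a kernel as in (ii) must have $g(0)=+\infty$ when $S$ is infinite. The singularity can nevertheless be arbitrarily weak. Indeed, let $f(t)\to+\infty$ as $t\searrow0$. In Section~\ref{sec:rigid} we are free to take the radii so small that $f\geq34\cdot2^k$ on $(0,5r_k]$ for all $k\geq1$. The upper bound in the proof of Lemma~\ref{lem:kernel} then gives $g(x)\leq f(|x|)$ for $0<|x|\leq5r_1$.
\end{remark}

\end{document}
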